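\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Raccoon diagrams are hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every knot or link with a raccoon diagram is hyperbolic, as conjectured by Riley and Taylor. These diagrams include those obtained from an alternating diagram by changing any number of suitably separated crossings, for which even non-triviality was open. The proof redistributes Euler characteristic among curves of intersection by folding the dual graph of the diagram.
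\end{abstract}

\maketitle

\section{Introduction}

An alternating diagram displays much of the topology of its link. Changing a few crossings can destroy this, and a single change may already produce the unknot. One nevertheless expects the good properties to survive when the places where alternation fails are kept apart, however many such places there are.

Several conditions on a diagram are known to force hyperbolicity. Menasco \cite{Men} proved that a prime alternating diagram represents a hyperbolic link unless it is the standard diagram of a $(2,q)$-torus link. Adams et al.\ \cite{Ada} showed that a prime knot whose diagram is one crossing change away from alternating is hyperbolic or a torus knot, and Tsukamoto \cite{Tsu} described the diagrams of this kind which represent the unknot. Futer and Purcell \cite{FP} and Lazarovich, Moriah and Pinsky \cite{LMP1,LMP2} replaced alternation by long twist regions.

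Recently Riley and Taylor \cite{RT} introduced \emph{raccoon diagrams}, in which the non-alternating regions form well separated \emph{patches} and \emph{rings} (Definition~\ref{def:raccoon}). A patch is the result of one crossing change. They conjectured that all such diagrams represent hyperbolic links \cite[Conjecture 1.3]{RT}. Their main theorem asserts that these links are non-split and prime, that they have no closed essential meridionally incompressible surface, and that they are hyperbolic if a ring is present. For diagrams with patches only, they left open even whether the link can be the unknot. We prove their conjecture.

\begin{theorem}\label{thm:main}
Every link in $S^3$ which has a raccoon diagram is hyperbolic.
\end{theorem}

A raccoon diagram satisfies four conditions (R1)--(R4). The last one fails for an isolated crossing change in a square grid, and we need it only to exclude tori. We call a diagram \emph{separated} if it satisfies the first three.

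\begin{theorem}\label{thm:sep}
A link with a separated diagram is non-split and prime, and its exterior is not Seifert fibered. In particular it is neither the unknot nor a torus link.
\end{theorem}

Our proofs cover rings as well as patches. From \cite{RT} we take only the definitions and one elementary lemma. We do not use its main theorem, whose assertion about surfaces of higher genus cannot hold for all links (Remark~\ref{rem:genus}).

We use Menasco's position for surfaces. As in \cite{LMP1,LMP2}, the Euler characteristic is written as a sum over curves of intersection, and positive terms are transferred to neighboring curves. Here the transfer is controlled by folds, in the sense of Stallings \cite{Sta}, of the dual graph. The same count applies to singular surfaces in the Dehn complex, whose use for alternating links goes back to Weinbaum \cite{Wei} and Appel--Schupp \cite{AS}. The transfer fails at one kind of patch. There the link is a sum of three tangles, and we argue by induction.

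\section{Preliminaries}

\subsection{Raccoon diagrams}
Let $D\subset S^2$ be a connected diagram of a link $L$, with at least three crossings. We assume that $D$ is \emph{prime}, so that no two regions share more than one edge. The dual graph $\Lambda$, whose vertices are the regions, is then simple and bipartite. We write $R|R'$ for the edge of $D$ between adjacent regions $R$ and $R'$.

An edge of $D$ is an \emph{overedge} if it passes over at both ends, an \emph{underedge} if it passes under at both ends, and \emph{alternating} otherwise. A region is \emph{alternating} if all its edges are, and \emph{inner} otherwise. We assume that inner regions exist and that each has exactly two non-alternating edges, necessarily one of each kind. Crossing these edges in turn arranges the inner regions in cycles. A cycle is a \emph{patch} if its non-alternating edges have a common endpoint, the \emph{center}. Otherwise it is a \emph{ring}.

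Let $x$ be an endpoint of an underedge but not of an overedge. The two edges which pass over at $x$ are \emph{bars}, and their other endpoints are \emph{bar vertices}.

\begin{definition}[\cite{RT}]\label{def:raccoon}
Such a diagram is a \emph{raccoon diagram} if the following hold.
\begin{enumerate}
\item[(R1)] No alternating edge lies between two inner regions.
\item[(R2)] An alternating region is adjacent to at most one inner region.
\item[(R3)] If two adjacent alternating regions contain endpoints $x$ and $y$, respectively, of non-alternating edges, then $x=y$.
\item[(R4)] If two adjacent alternating regions contain distinct bar vertices, then their common edge ends at an endpoint of an underedge.
\end{enumerate}
\end{definition}

From now on $D$ is separated. An endpoint of a non-alternating edge which is not a center is called a \emph{terminal}. By \cite[Lemma 3.5]{RT}, a terminal lies on two inner regions and on two adjacent alternating regions. We call the latter its \emph{outer} regions. By (R3) an outer region contains only one terminal, and it is adjacent to only one other outer region.

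\begin{lemma}\label{lem:bar}
A bar vertex lies on one inner and three alternating regions. If \textup{(R4)} holds, the alternating regions containing bar vertices induce in $\Lambda$ a disjoint union of paths
\[
(\Theta,\Psi,B,A,\Omega,\Theta'),
\]
one for each terminal $x$ of an underedge. Here $A,B$ are the outer regions of $x$, and the two bar vertices of $x$ lie on $\Theta,\Psi,B$ and on $A,\Omega,\Theta'$.
\end{lemma}

\begin{proof}
By (R3) a bar vertex is not an endpoint of a non-alternating edge, and the first claim follows from (R1) and (R2). By (R4), adjacent alternating regions with distinct bar vertices are the outer regions of one terminal.

It remains to see that no alternating region $R$ contains two bar vertices $b,b'$. If it did, every alternating neighbor of $R$ at $b$ or $b'$ would be the unique outer region $R'$ adjacent to $R$. Then $R'$ also contains both, and the same applies to $R'$. But one of $R,R'$ has two alternating neighbors at $b$.
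\end{proof}

\subsection{Corners and side paths}
An end of an edge of $D$ is an \emph{upper corner} if the edge passes under there, and a \emph{lower corner} otherwise. Let $\Lambda^+$ be $\Lambda$ with the duals of the underedges doubled. We identify its edges with the upper corners, except for the duals of the overedges, which we call \emph{blank}. Define $\Lambda^-$ in the same way, exchanging over and under.

Let $e$ be a non-alternating edge and $Q$ a region on it. The two edges of $Q$ next to $e$ give one corner at each end of $e$. These corners form a path of length two with middle vertex $Q$, in the graph $\Lambda^\pm$ in which $e$ is blank. We call it a \emph{side path} of $e$. It is \emph{short} if its ends have a common neighbor other than $Q$, and \emph{long} otherwise. In a ring every side path is long, since the ring separates its ends and (R2) holds.

For a patch we use the notation of Figure~\ref{fig:patch}, with indices modulo $4$. The edge $e_i$ joins the center $d$ to the terminal $x_i$. The inner region $Q_i$ lies between $e_i$ and $e_{i+1}$. The outer regions $A_i$ and $B_i$ of $x_i$ are adjacent to $Q_i$ and $Q_{i-1}$ respectively. The side paths of $e_i$ are
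\[
\alpha_i=(Q_{i+1},Q_i,A_i),\qquad \beta_i=(Q_{i+2},Q_{i-1},B_i).
\]

\begin{figure}[ht]
\begin{tikzpicture}[thick,scale=0.9]
\draw (-2.7,0)--(2.7,0);
\draw (0,-2.7)--(0,-1.62) (0,-1.38)--(0,-0.12) (0,0.12)--(0,1.38) (0,1.62)--(0,2.7);
\draw (-0.9,1.5)--(0.9,1.5) (-0.9,-1.5)--(0.9,-1.5);
\draw (1.5,0.12)--(1.5,0.9) (1.5,-0.12)--(1.5,-0.9) (-1.5,0.12)--(-1.5,0.9) (-1.5,-0.12)--(-1.5,-0.9);
\draw[dotted] (0.9,1.5)--(1.5,0.9) (-0.9,1.5)--(-1.5,0.9) (0.9,-1.5)--(1.5,-0.9) (-0.9,-1.5)--(-1.5,-0.9);
\node at (0.7,0.7){$Q_0$}; \node at (-0.7,0.7){$Q_1$};
\node at (-0.7,-0.7){$Q_2$}; \node at (0.7,-0.7){$Q_3$};
\node at (2.2,0.4){$A_0$}; \node at (2.2,-0.4){$B_0$};
\node at (-0.5,2.1){$A_1$}; \node at (0.5,2.1){$B_1$};
\node at (-2.2,-0.4){$A_2$}; \node at (-2.2,0.4){$B_2$};
\node at (0.5,-2.1){$A_3$}; \node at (-0.5,-2.1){$B_3$};
\end{tikzpicture}
\caption{A patch. The terminals $x_0,x_1,x_2,x_3$ lie east, north, west and south of the center $d$.}\label{fig:patch}
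\end{figure}

Suppose that $\alpha_0$ is short. Going around $Q_1$ from $x_1$ to $x_2$, let $\Phi$ be the last neighbor which is adjacent to $A_0$. The $4$-cycle $(Q_1,Q_0,A_0,\Phi)$ bounds a disk $\Delta(\alpha_0)$ which contains $x_1$ and all common neighbors of $Q_1$ and $A_0$. The next lemma also holds after rotating or reflecting the notation.

\begin{lemma}\label{lem:short}
Let $\alpha_0$ be short.
\begin{enumerate}
\item The region $A_1$ and all alternating neighbors of $Q_0$ other than $A_0$, among them $B_1$, lie strictly inside $\Delta(\alpha_0)$. The regions $Q_2,Q_3,B_0,A_2,B_2,A_3,B_3$ lie strictly outside it.
\item The paths $\beta_1,\beta_2,\alpha_3$ are long.
\item In the graph containing $\alpha_0$, the corner of $A_0|\Phi$ belongs to a crossing in $\Delta(\alpha_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (R2) and (R3) none of the listed regions is on the $4$-cycle. Their sides are given by the cyclic orders at $Q_0$ and $Q_1$.

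(2) A second common neighbor of $Q_3$ and $B_1$ would be $\Phi$, against (R2). A second common neighbor of $Q_0$ and $B_2$, or of $Q_0$ and $A_3$, would be $A_0$, against (R3).

(3) Follow $\partial A_0$ from $x_0$ into the disk. The first edge has its corner at its initial end. So does every later edge, because $A_0$ is alternating.
\end{proof}

We call $e_i$ a \emph{tongue} if both its side paths are short. By Lemma~\ref{lem:short}(2) a patch has at most one tongue. By the same statement we can \emph{choose} one side path for each non-alternating edge, so that opposite edges of a patch receive the same letter, $\alpha$ or $\beta$, and chosen paths are long except at tongues. At a tongue either choice is allowed.

\subsection{Folding}
Identify the two edges of every chosen path. This merges its two ends and gives quotient maps $\varphi:\Lambda^\pm\to\overline\Lambda{}^\pm$ onto bipartite graphs. A path is \emph{reduced} if it does not backtrack.

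\begin{lemma}\label{lem:fold}
The map $\varphi$ is a homotopy equivalence and is injective on inner regions. If the image of a reduced closed path is homotopic to a closed path of length two, then the path is either a doubled edge or a $4$-cycle containing a chosen short path.
\end{lemma}

\begin{proof}
Fix the sign. The chosen paths have no common edge. The merged pairs are disjoint, and each contains an outer region. So each fold identifies two edges with distinct far ends, and the first statement follows.

No two merged vertices are adjacent. Indeed, the only inner or outer neighbors of a merged outer region are the middle vertex of its path and the other outer region of its terminal, and neither is merged. The two merged inner regions of a patch are opposite.

Hence a pair of parallel edges in the quotient either comes from a doubled edge, or joins the two ends of a chosen path to a second common neighbor. A free homotopy class in a graph contains only one reduced closed path, which finishes the proof.
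\end{proof}

\section{Surfaces and their pictures}

\subsection{Blocks}
A tongue $e_0$ determines two disjoint disks $\Delta(\alpha_0)$ and $\Delta(\beta_0)$, and hence two Conway spheres. By (R1) and (R2) their boundary circles are disjoint from all other patches and rings, and from the circles of other tongues.

Starting with $S^3$, we may repeatedly cut along the two spheres of a tongue and keep one of the three parts. Any manifold $Z$ obtained in this way, including $S^3$, is a \emph{block}. A block is \emph{final} if it cannot be cut further. If a final block contains the center of a tongue, then both balls of that tongue have been removed.

A \emph{c-disk} for a surface in $Z$ is a disk in $Z$ which meets $L$ at most once and meets the surface exactly in its boundary.

\begin{definition}
A surface in the interior of $Z$ is \emph{bad} if it is
\begin{enumerate}
\item a sphere which misses $L$ and bounds no ball in $Z\smallsetminus L$, or
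\item a sphere which meets $L$ twice and bounds no ball in $Z$ meeting $L$ in an unknotted arc, or
\item a torus which misses $L$, on which no essential curve bounds a c-disk.
\end{enumerate}
\end{definition}

\subsection{Normal position}
Place a bubble at each crossing as in \cite{Men}. Let $P^\pm$ be the spheres obtained from $S^2$ by using the upper and lower hemispheres of the bubbles, and let $H^\pm$ be the balls above and below them. A closed surface $F$ is in \emph{normal position} if it meets the crossing balls in saddles, meets $H^\pm$ in disks, and meets $L$ only outside the bubbles.

The arcs of $F$ in the regions then form a \emph{picture} on $F$. This is a graph whose edges are labelled by regions, with a vertex of valence four for each saddle and a vertex of valence two for each point of $F\cap L$ (a \emph{puncture}). Its complementary \emph{pieces} are alternately upper and lower, and the boundary of a piece reads a path in $\Lambda^+$ or $\Lambda^-$. At a saddle the path takes a step along a corner of that crossing. At a puncture it takes a step across the punctured edge.

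The picture is \emph{reduced} if two consecutive steps never cross the same edge of $D$, unless they are saddle steps at the two ends of a doubled edge. Then all these paths are reduced.

\begin{lemma}\label{lem:normal}
Suppose that $Z$ contains a bad surface, and consider the first of the types \textup{(1)--(3)} which occurs. There is a bad surface of this type in normal position with a non-empty reduced picture. If it is a torus, no curve of $F\cap P^\pm$ passes the same bubble twice.
\end{lemma}

\begin{proof}
This is the standard argument of \cite[Lemma 1]{Men}, see also \cite{MT}, and it does not use alternation. Minimize the number of saddles, and then the number of curves, among bad surfaces of the given type. Surgery on a bad sphere along a c-disk leaves at least one bad sphere. So we may assume that the pieces are disks and that every curve has a step.

If a curve passes a bubble twice on the same side, an isotopy removes two saddles. If it passes on opposite sides, then $F$ contains a meridian. This is impossible in types (1) and (3), and in type (2) surgery removes a saddle. An innermost arc from a puncture to a bubble at an end of the punctured edge lets us slide the puncture through the crossing and remove a saddle. An arc between two punctures on one edge would make the sphere trivial. All these moves take place in $Z$, since $H^\pm\cap Z$ are balls.
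\end{proof}

\subsection{Singular surfaces}
The \emph{Dehn complex} $\mathcal K$ has an upper and a lower vertex, an edge joining them for each region, and a square for each crossing, attached along its four regions. Its fundamental group is the link group $G$. The links of its two vertices are the graphs $\Lambda^\pm$ without their blank edges.

A transverse map of a compact surface $F$ to $\mathcal K$ also gives a picture on $F$. The vertices are the preimages of the centers of the squares, and the arcs are dual to the edges. There are no punctures, arcs may end on $\partial F$, and pieces need not be disks. A backtrack in the boundary of a piece is a cancelling pair of squares. So after a homotopy relative to $\partial F$ the picture is reduced, and no piece is a disk bounded by a closed arc without vertices; compare \cite[Chapter V]{LS}.

\section{Euler characteristic and folding}

\subsection{Distributing the Euler characteristic}
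For a piece $R$ of a reduced picture on $F$, let $|R|$ be its number of steps and $b(R)$ the number of arcs in which it meets $\partial F$. Put
\[
\kappa(R)=\chi(R)-\tfrac14|R|-\tfrac12 b(R).
\]
Suppose there are $s$ saddles, $p$ punctures and $m$ endpoints on $\partial F$. Counting cells gives $\chi(F)=\sum\chi(R)-s-m/2$. Since $\sum|R|=4s+2p$ and $\sum b(R)=m$, we get
\begin{equation}\label{eq:sum}
\sum_R\kappa(R)=\chi(F)-\tfrac p2 .
\end{equation}

\subsection{Redistributing the positive terms}
A \emph{bigon} is a disk piece with $b=0$ and two steps. It runs around a non-alternating edge $e$ and has $\kappa=\frac12$. The two pieces across its arcs are its \emph{neighbors}. They contain the two side paths of $e$, at the same saddles. We \emph{mark} the pair of steps forming the chosen path.

Marked pairs are disjoint, since a corner belongs to at most one chosen path. Let $t(R)$ be the number of marked pairs of $R$, and let $\ell(R)=|R|-2t(R)$. Put $\kappa'=0$ on bigons, and
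\[
\kappa'(R)=\chi(R)-\tfrac14\ell(R)-\tfrac12b(R)
\]
on all other pieces. Each bigon has passed $\frac12$ to one neighbor, so \eqref{eq:sum} also holds for $\kappa'$.

\begin{lemma}\label{lem:four}
Let $R$ be a disk piece with $b(R)=0$ which is not a bigon. Then $\ell(R)\ge4$, unless $\partial R$ is a $4$-cycle containing a marked side path of a tongue, in which case $\ell(R)=2$.
\end{lemma}

\begin{proof}
The map $\varphi$ sends each marked pair to a backtrack. Deleting these backtracks leaves an essential closed path of even length $\ell(R)$. Now apply Lemma~\ref{lem:fold}.
\end{proof}

\begin{corollary}\label{cor:spheres}
A final block contains no bad sphere. If it contains a bad torus, placed as in Lemma~\ref{lem:normal}, then every piece is a bigon or has $\ell=4$.
\end{corollary}

\begin{proof}
Take $F$ as in Lemma~\ref{lem:normal}. An exceptional $4$-cycle containing $\alpha_0$ avoids the removed ball, so it is $(Q_1,Q_0,A_0,\Phi)$. By Lemma~\ref{lem:short}(3) it crosses $A_0|\Phi$ at a puncture. The other side path of the tongue has a corresponding edge, and these edges are distinct for distinct side paths.

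At each tongue choose the path whose edge carries fewer punctures. As $p\le2$, there is then at most one exceptional piece, and none if $p=0$. Thus $\sum\kappa'\le\frac12$, whereas \eqref{eq:sum} gives at least $1$ for a sphere. For a torus all terms are non-positive and their sum is zero.
\end{proof}

\begin{proposition}\label{prop:center}
If $D$ has no tongue, then $G$ has trivial center.
\end{proposition}

\begin{proof}
Let $R_1,\dots,R_{2r}$ be the inner regions of one patch or ring, in cyclic order. By primeness $r\ge2$. Consider the loop
\[
g=R_1R_2^{-1}\cdots R_{2r-1}R_{2r}^{-1}
\]
in $\mathcal K$. Overedges and underedges alternate around the cycle. So we can choose the base vertex such that $g$ turns from $R_i$ to $R_{i+1}$ at the vertex for which $R_i|R_{i+1}$ is blank.

By Lemma~\ref{lem:fold} a blank edge has no parallel edge after folding. Hence a disk piece with $b=1$ at such a turn has $\ell\ge3$ and $\kappa'<0$. A piece which is not a disk with $b=1$ has $\kappa'\le0$.

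We first show that $R_1R_2^{-1}$ is not a power of $g$ in $G$. Otherwise a non-empty subword of a power of $g$ bounds a singular disk. All of its turns but at most one are as above, so $\sum\kappa'\le\frac12$. This contradicts \eqref{eq:sum}.

Now let $z$ commute with $g^m$, where $m\ge1$. Take a singular annulus whose boundary curves read $g^m$ and in which a spanning arc represents $z$. By \eqref{eq:sum} every piece has $\kappa'=0$. So a piece meeting the boundary is a disk with $b=2$ and $\ell=0$.

Each of the two paths in the boundary of such a piece joins inner regions with the same image under $\varphi$. It is therefore closed, null-homotopic and reduced, so it has no steps. The piece is thus a rectangle, and the same holds for its neighbors. Hence the annulus maps into the $1$-skeleton. In the fundamental group of the $1$-skeleton $g$ is not a proper power, so $z$ is a power of $g$.

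A non-trivial central element would therefore be a power $g^{\pm m}$, and then $G=\langle g\rangle$. This was excluded above.
\end{proof}

\section{Analysing the curves on a torus}

The aim of this section is the following.

\begin{proposition}\label{prop:torus}
If $D$ is a raccoon diagram, then no final block contains a bad torus.
\end{proposition}

Suppose that $F$ is such a torus, as in Corollary~\ref{cor:spheres}. We identify pieces with their boundary curves on $P^\pm$. Curves of length $4$ and $6$ are \emph{squares} and \emph{hexagons}. A curve which is neither a bigon nor a square has a marked pair.

\begin{lemma}\label{lem:neighbors}
Bigons occur only at patches. Moreover:
\begin{enumerate}
\item If the saddle of a bigon at the center lies on no bigon around the opposite edge, then the neighbor containing the unchosen side path is a square.
\item If it does lie on such a bigon, then both neighbors are hexagons.
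\item A curve with more than one marked pair has exactly two, at different patches. It passes from the outer end of each to the inner end of the other in two steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the unchosen side path of a bigon around $e$, and let $C$ be the neighbor containing it. A step of $\sigma$ is marked only in the situation of (2). Otherwise $C$ has exactly two more unmarked steps. The ends of $\sigma$ are not merged, so a marked pair could only lie between these two steps.

Such a pair would start at an inner or outer region adjacent to an outer end of $\sigma$. As $C$ is reduced, this is the other outer region of the same terminal. The pair is then the chosen path of $e$, and $C$ passes that terminal twice. So $C$ is a square and $\sigma$ is short. This proves (1) and the first assertion.

Two marked pairs on one curve belong to different patches, since no center is passed twice. By (R1)--(R3) their ends are at distance at least two, and their inner ends are at distance at least three. Since $\ell=4$, we get (3).

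In (2) each neighbor has a marked pair whose inner end is followed by an outer region of the same patch. So (3) and (R3) exclude a second pair.
\end{proof}

\subsection{Innermost curves}
A step of an upper curve \emph{faces} the side of the curve which contains the overstrand of that crossing. The two steps by which a curve enters and leaves an alternating region face opposite sides. This is Menasco's alternation property, and it holds because all edges of that region pass under at their initial ends, for one orientation of its boundary.

At a bar vertex, or at a terminal of an underedge, one upper corner touches an inner region. We call it the \emph{near} corner and the other one the \emph{far} corner.

Label patches so that $e_1$ is an underedge. A \emph{collar} of $x_1$ is an upper square $(Q_1,Q_0,B_1,A_1)$. It passes $d$, the far corner of $x_1$, and the near corners of the two bar vertices. Upper bigons and collars are \emph{small}, and all other upper curves are \emph{large}.

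A curve on the $x_1$ side of a collar can use only these corners and the near corner of $x_1$, so it is small. In particular, if $x_1$ has a collar, then every saddle at $x_1$ lies on a bigon. Large curves exist: opposite a bigon at its terminal there is a collar or a large curve, and opposite a collar at a bar vertex there is a large curve.

Number the saddles at $d$ by $1,\dots,n$ from the top. Saddle $i$ lies on upper curves $N_i$ and $S_i$, crossing $e_1$ and $e_3$, and on lower curves $E_i$ and $W_i$, crossing $e_0$ and $e_2$. The curves $N_1$ and $S_1$ are nearest to the overstrand. Curves inside a bigon are bigons. So there are $k,l\ge0$ such that $E_i$ is a bigon exactly for $i\le k$, and $W_i$ is a bigon exactly for $i\le l$.

\begin{lemma}\label{lem:innermost}
Let a large curve $C$ bound a disk $\Delta\subset P^+$ whose interior contains only small curves. Then there is a patch, labelled so that $\alpha_0$ is chosen, with the following properties.
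\begin{enumerate}
\item $C=N_k$ and $l<k$. The curves $S_{l+1},\dots,S_k$ are large squares containing $\beta_0$.
\item For some $j\ge1$ the curves $N_{k+1},\dots,N_{k+j}$ are collars, and the later $N_i$ are bigons.
\item The path of $x_1$ in Lemma~\ref{lem:bar} is $(A_0,\Psi,B_1,A_1,\Omega,\Theta')$, so $Q_0$ is a quadrilateral.
\item $C$ passes from $A_0$ to $\Psi$, and every alternating region on $C$ contains a bar vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
If a step of $C$ faces $\Delta$, then the opposite corner is passed by a small curve in $\Delta$. So a step which faces $\Delta$ and touches an alternating region is a far corner of a terminal or of a bar vertex. It is thus one of $\Theta|\Psi$, $B|A$, $\Omega|\Theta'$ in a path of Lemma~\ref{lem:bar} at a patch. By alternation, every visit of $C$ to an alternating region uses exactly one such step.

Suppose that $C$ is a square. The paths contain no cycle, so $C$ consists of one such pair of regions and two inner regions. If the pair is $B,A$, then $C$ is a collar. If it is $\Theta,\Psi$, then $\Delta$ contains a collar, whose other bar vertex is not passed by $C$. The far corner of that vertex is then passed by a large curve inside $\Delta$, which is impossible. The pair $\Omega,\Theta'$ is symmetric.

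So $C$ has a marked pair, which we label $\alpha_0$, and $C=N_i$ for some $i\le k$. The region $A_0$ lies on a path of Lemma~\ref{lem:bar}. By (R3) it is an end of this path, and by (R2) the path belongs to $x_1$. This gives (3) and (4), and it shows that $\Delta$ contains a collar of $x_1$. Hence $i=k$ and (2) holds.

If $k\le l$, then $C$ is a hexagon containing $(B_2,Q_1,Q_0,A_0)$. The same argument shows that it passes from $B_2$ to $\Omega$. Then $\Psi$ is adjacent to $\Omega$, against Lemma~\ref{lem:bar}. So $l<k$, and Lemma~\ref{lem:neighbors} gives the rest of (1).
\end{proof}

In particular large squares exist. Choose a disk $U\subset P^+$ bounded by a large square and with no large square in its interior. Apply Lemma~\ref{lem:innermost} to an innermost large curve in $U$, and keep its notation. Crossing the bubble $d$ from $N_k$ to $S_k$, the first large square we meet is $S_{l+1}$. Hence $\partial U=S_{l+1}$. Put $N_{1-i}=S_i$, so that $\partial U=N_{-l}$.

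\begin{lemma}\label{lem:chain}
The upper curves in $U$ are exactly $N_{-l},\dots,N_n$. Those with $-l<i\le k$ are hexagons, of the form
\[
\begin{aligned}
N_i&=(Q_1,Q_0,A_0,Y_i,M_i,X_i) &&(i\ge1),\\
N_i&=(Q_2,Q_3,B_0,M_i,X_i,A_2) &&(i\le0),
\end{aligned}
\]
where $Y_i,M_i,X_i$ are alternating regions.
\end{lemma}

\begin{proof}
The argument just given applies to every innermost large curve in $U$. It shows that $\partial U$ passes the center of its patch, on the opposite side. A square passes at most one center, so there is only one such curve. The large curves in $U$ are therefore nested, and they are $N_{-l},\dots,N_k$.

Suppose one of them had a marked pair at another center $d'$. By Lemma~\ref{lem:neighbors} the opposite curve at $d'$ would be a large square, and $\partial U$ would have to pass $d'$. So these curves, apart from $\partial U$, are hexagons.

For $i\ge1$ we have $X_i\ne Q_0$. Otherwise $N_i$ would contain an arc of $Q_1$ from $d$ to $x_1$, and the collars would cross this arc. By (R2) the regions $Y_i,M_i,X_i$ are now alternating.

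Finally, suppose that $U$ contains a small curve at another center $d'$. All upper curves through $d'$ are then small, and they lie between two consecutive curves $N_i,N_{i+1}$. Consider the outermost one on each side of $d'$.

If it is a bigon, the far corner of its terminal is passed by $N_i$ or $N_{i+1}$. This contradicts (R2) or (R3), because every step of these curves touches a region which is equal or adjacent to an inner or outer region of our patch.

So both are collars, and $N_i,N_{i+1}$ pass four far corners of bar vertices, facing the annulus between them. These steps touch no inner or outer region of our patch. By alternation each of the two curves has at most one such step facing the annulus, a contradiction.
\end{proof}

\subsection{Heights}
We call the side of $N_i$ with the larger indices \emph{north}. Points between $N_t$ and $N_{t+1}$ have \emph{height} $t$. This gives a height $h$ to each overstrand in $U$, and to each edge of $D$ whose part outside the bubbles lies in $U$. We use three facts.

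\begin{enumerate}
\item[(H1)] If a step of $N_u$ across an edge $e$ faces south, then $h(e)\ge u$. If it faces north, then $h(e)<u$. For $1\le i\le k$, the steps $A_0|Y_i$ and $M_i|X_i$ face north and the other steps of $N_i$ face south.
\item[(H2)] Let a crossing in $U$ which is not passed by $\partial U$ have $s$ saddles and an overstrand of height $t$. Its two upper corners are passed by $N_{t+1},\dots,N_{t+s}$ and by $N_t,\dots,N_{t-s+1}$. The curves $N_u$ and $N_{2t+1-u}$ share a saddle.
\item[(H3)] Let a simple cycle of $\Lambda$ avoid $Q_0,\dots,Q_3$ and the interior of $\Delta(\beta_0)$. Then the alternating sum of the heights of its edges is zero.
\end{enumerate}

The last part of (H1) follows by alternation, since the overstrand of $x_0$ has height $0$. Fact (H2) holds because the curves are nested and none passes a bubble twice. It shows that the four edges at such a crossing have heights $t,t+s,t,t-s$, with alternating sum zero. Summing over the side of the cycle away from the patch gives (H3). Indeed, every crossing passed by $\partial U$ or lying beyond it is in $\Delta(\beta_0)$ or on some $Q_i$.

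\begin{proof}[Proof of Proposition~\ref{prop:torus}]
By Lemmas~\ref{lem:innermost} and~\ref{lem:chain},
\[
N_k=(Q_1,Q_0,A_0,\Psi,B_1,A_1).
\]
Let $y$ and $y'$ be the bar vertices of $x_1$ on $Q_0$ and $Q_1$. Let $(Q_2,Q_3,B_0,\Phi')$ be the boundary of $\Delta(\beta_0)$. By Lemma~\ref{lem:short}, the path $\beta_1$ is long, and $A_0,A_1,B_1$ lie strictly outside this disk.

\smallskip
\noindent\emph{Step 1: the upper curves.}
The overstrands of $x_0$ and $y$ have heights $0$ and $k$, and $y$ has $j$ saddles. Thus
\[
h(A_0|B_0)=0,\qquad h(B_1|\Psi)=k,\qquad h(\Psi|A_0)=k-j,
\]
and $Y_i=\Psi$ for $i\ge1$ with $k-j<i\le k$. Put $a=h(A_1|B_1)$, and let $f=h(A_1|\Omega)$ be the height of the overstrand of $y'$. The form of $N_k$ gives $a<k$ and $f<k$.

The near corner of $y'$ is passed by $N_{f+1},\dots,N_{k+j}$. No $N_i$ with $i\le l$ has the step $A_1|Q_1$, so $f\ge l$. The far corner $\Omega|\Theta'$ is passed by the curves $N_u$ with $2f-k-j<u\le f$. By (R2) none of them is $\partial U$. So $2f-k-j\ge-l$, and therefore $3f\ge k+j$.

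By (R2), (R3) and Lemma~\ref{lem:bar}, each of these $N_u$ has $M_u=\Omega$ and $X_u=\Theta'$. Since $\Psi$ is not adjacent to $\Omega$, we have $Y_f\ne\Psi$. We obtain
\begin{equation}\label{eq:ineq}
f+j\le k\le 3f-j .
\end{equation}

\smallskip
\noindent\emph{Step 2: the lower curves on the west.}
The far corner of $x_1$ is passed by $N_{a+1},\dots,N_{k+j}$. By (R3) and Lemma~\ref{lem:chain}, each of them continues through $A_1$ to $y'$. Hence every $W_i$ with $i>k+j$ contains $(Q_2,Q_1,A_1,\Omega)$. By (H2), the arcs of these curves in $\Omega$ are shared with the curves
\begin{equation}\label{eq:range}
N_u,\qquad 2f-k-j<u\le 2f-a .
\end{equation}
We claim that all the curves \eqref{eq:range} pass from $\Theta'$ through $\Omega$ to one and the same region $Y$, and that $\Omega$ is adjacent to $Q_2$.

Since $\beta_1$ is long, Lemma~\ref{lem:neighbors} shows that each of these $W_i$ is a square or a hexagon $(B_3,Q_2,Q_1,A_1,\Omega,X)$. If all are squares, their arcs in $\Omega$ end at the same crossing, and the claim follows.

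Suppose that one is a hexagon. The region $B_3$ is strictly inside $\Delta(\beta_0)$. Also $X\ne Q_2$, as the curve is reduced, and $X\ne B_0$ by (R3). So $\Omega=\Phi'$ and $X$ is strictly inside the disk. By Lemma~\ref{lem:short}(3) and alternation along $\partial\Omega$, the lower corner of $\Omega|Q_2$ is also in the disk. So all the arcs in question end at crossings in the disk. Each curve \eqref{eq:range} therefore passes from $\Omega$ to $B_0$ or to a region strictly inside. That region is $B_0$ or a neighbor of $A_0$ by Lemma~\ref{lem:chain}, so it is $B_0$. The claim is proved.

Apply (H3) to the cycle $(A_1,B_1,\Psi,A_0,Y,\Omega)$. It gives
\[
h(Y|\Omega)-h(A_0|Y)=j+f-a.
\]
On the curves \eqref{eq:range} the step $\Omega|\Theta'$ faces north, so the step $Y|\Omega$ faces south. By (H1) we have $h(Y|\Omega)\ge2f-a$, and hence $h(A_0|Y)\ge f-j$.

If $Y\ne B_0$, then all indices in \eqref{eq:range} are positive, and (H1) gives $h(A_0|Y)\le2f-k-j$. This forces $f\ge k$, which is false. So $Y=B_0$ and $f\le j$. With \eqref{eq:ineq} we conclude that
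\[
f=j,\qquad k=2j .
\]
The index $1$ occurs in \eqref{eq:range}, so $Y_1=B_0$. Moreover $M_i=\Omega$ for $1\le i\le j$, while $Y_i=\Psi$ and $X_i=A_1$ for $j<i\le k$. Finally $\Omega$ is adjacent to $Q_2$, $B_0$ and $A_1$, so $\Omega=\Phi'$.

\smallskip
\noindent\emph{Step 3: a lower curve on the east.}
Let $v$ be the crossing at the step $\Psi|B_1$ of $N_k$, and let $t<k$ be the height of its overstrand. Since $N_j$ does not have this step, $t\ge j$. Let $M$ be the region opposite $B_1$ at $v$, so that $h(\Psi|M)=t$. The saddle of $N_k$ at $v$ also lies on $N_s$, where $s=2t+1-k\ge1$. The step of $N_s$ there faces north, so $M=A_0$ or $M=M_s$.

If $M=A_0$, then $t=h(\Psi|A_0)=j$ and $s=1$. The fourth region at $v$ is then $Y_1=B_0$. It is adjacent to $B_1$, against (R3).

So $M=M_s$. It is adjacent to $\Psi$, hence $M\ne\Omega$ and $j<s\le t$. Thus
\[
N_s=(Q_1,Q_0,A_0,\Psi,M,A_1).
\]
Let $z$ be the crossing at its step $\Psi|M$.

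Let $E$ be the lower curve containing the arc of $N_k$ in $\Psi$. In one direction it follows the collar $N_{k+1}$ through $B_1$, and then a bigon through $Q_0$. In the other it follows $N_s$ through $M$ to $z$. So it contains $(Q_3,Q_0,B_1,\Psi,M,X)$, where $M|X$ is part of the overstrand of $z$. Since $M$ is alternating, Lemma~\ref{lem:neighbors}(3) shows that $E$ is a hexagon. Hence $X$ is adjacent to $Q_3$.

The region $M$ is adjacent to $A_1$ and is not $\Phi'$, so it is strictly outside $\Delta(\beta_0)$. Therefore $X$ is $Q_0$, $Q_2$ or $B_0$. It is not $Q_0$, whose only alternating neighbors are $A_0$ and $B_1$. It is not $Q_2$, since a lower curve cannot cross $e_3$. So $X=B_0$.

Now (H3), applied to $(\Psi,M,B_0,A_0)$, gives $h(M|B_0)=t-j<j$. The overstrand of $z$ thus has height less than $j$, while the edge $\Psi|M$ has height $t>j$. So $N_j$ has the step $\Psi|M$. This is impossible, since $M_j=\Omega$.
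\end{proof}

\section{No tori and no Seifert fibrations}

It remains to put the blocks back together. We prove Theorem~\ref{thm:sep} by induction on the number of crossings, and we assume it for smaller diagrams.

Let $e_0$ be a tongue. Let $T_1$ and $T_2$ be the tangles over $\Delta(\alpha_0)$ and $\Delta(\beta_0)$. The two strands which join them pass on the same side of the strand $e_2\cup e_0$. So $T_1$, $T_2$ and a tube around these strands form a ball. Let $T_3$ be the complementary tangle.

Then $L$ is the cyclic sum of $T_1,T_2,T_3$ along three twice-punctured disks with a common boundary $c$. Let $\widehat T_i$ be the link obtained by closing $T_i$ with the rational tangle in which $c$ bounds a disk missing the strands. If $T_i$ is rational, its \emph{denominator} $p_i$ is the determinant of $\widehat T_i$.

\begin{lemma}\label{lem:closures}
The links $\widehat T_i$ are non-split. For those $T_i$ which are rational, $p_1,p_2\ge3$ and $p_3\ge5$.
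\end{lemma}

\begin{proof}
The common neighbors of $Q_1$ and $A_0$ cut $T_1$ into summands, and $\widehat T_1$ is the connected sum of their closures. In the dual graph, such a closure identifies $Q_1$ with $A_0$ and identifies the four boundary edges in pairs. A summand with one crossing closes to the unknot. Any other closes to a prime diagram, since no further common neighbor is present. The summand containing $x_1$ has $A_1$ and $B_1$ in its interior, so it has at least three crossings.

A diagram of $\widehat T_3$ is obtained by deleting $T_1,T_2,d,x_0$, and merging $Q_1$ with $A_0$ and $Q_2$ with $B_0$. It is prime by (R2) and the choice of $\Phi$ and $\Phi'$. The two merged regions are adjacent. The first is also adjacent to the distinct regions $\Phi,B_2$, and the second to $\Phi',A_2$. So one of its edges borders no bigon region, and it is not a standard $(2,q)$-torus diagram.

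In all these diagrams the new edges are alternating. By (R1) and (R2), any remaining patch or ring is unchanged, as are all regions adjacent to it. So each diagram is alternating or separated. By \cite{Men} and the induction hypothesis they are all non-split, and the exterior of $\widehat T_3$ is not Seifert fibered.

A $2$-bridge link of determinant at most $4$ is split or has Seifert fibered exterior. A prime alternating diagram with at least three crossings has determinant at least $3$. This gives the bounds for $T_1$ and $T_3$, and $T_2$ is symmetric to $T_1$.
\end{proof}

We use the following standard facts about the double branched cover, which come from the equivariant sphere and loop theorems \cite{KT,MY} and the Smith conjecture for involutions. A block or tangle has no bad sphere exactly when its cover is irreducible. A torus is bad exactly when its lifts are incompressible. A tangle is rational exactly when its cover is a solid torus.

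\begin{proposition}\label{prop:blocks}
No block contains a bad sphere. If $D$ is a raccoon diagram, no block contains a bad torus. If $D$ has a tongue, the exterior of $L$ is not Seifert fibered.
\end{proposition}

\begin{proof}
For the first two statements we use induction on the number of tongues along which the block $Z$ can be cut. Final blocks are covered by Corollary~\ref{cor:spheres} and Proposition~\ref{prop:torus}.

Otherwise choose such a tongue and put $Z_i=Z\cap T_i$. The cover $\widetilde Z$ is obtained by gluing the covers $\widetilde Z_i$ to the product of a pair of pants with a circle, whose fiber is a lift of $c$. Now $Z_1$ and $Z_2$ are blocks, and the cover of the third block is $\widetilde Z_3$ together with this product. So by induction each $\widetilde Z_i$ is irreducible, and in the raccoon case no $Z_i$ contains a bad torus.

Each $Z_i$ is thus a rational tangle or has a cover with incompressible boundary. If all three are rational, then $Z=S^3$ and $L$ is a Montesinos link with
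\[
\frac1{p_1}+\frac1{p_2}+\frac1{p_3}<1 .
\]
Such a link is hyperbolic by the classification of Bonahon and Siebenmann \cite{BS}; see \cite[Theorem 1.5]{FG}. All three statements follow in this case.

So suppose that some $Z_i$ is not rational. Let $S=\partial T_i$, and let $Z'$ be the sum of the other two parts. Since all denominators are at least $3$, the cover $\widetilde Z'$ is irreducible and has incompressible boundary. Hence $\widetilde Z$ is irreducible and $S$ is incompressible.

\smallskip
\noindent\emph{No $Z_m$ contains an essential annulus with boundary parallel to $c$.}
Here essential means incompressible in the complement of $L$ and not parallel into $\partial T_m\smallsetminus L$. Such an annulus and an annulus in $\partial T_m$ would form a torus, bounding a part $V$ of $Z_m$. After a small push into $Z_m$, this torus has a c-disk with essential boundary. Surgery gives a sphere, which bounds a ball meeting $L$ in at most one unknotted arc.

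This ball cannot contain $V$, since the lift of $c$ is not null-homotopic in $\widetilde Z_m$. So $V$ is a solid torus which misses $L$ or meets it in its core, and $c$ is not its meridian. As $c$ bounds a disk in $S^3$ outside $V$, it is a longitude. The annulus is essential, so the core of $V$ is a component of $L$. This component is split from the rest of $\widehat T_m$, against Lemma~\ref{lem:closures}.

\smallskip
\noindent\emph{Every essential annulus in $Z'$ with boundary on $S$ has slope $c$.}
It lifts to two essential annuli, since an innermost product region would descend. If their slope were not the fiber, we would get a horizontal annulus in the Seifert piece of $\widetilde Z'$ next to the boundary. The base of this piece is a disk with two holes or cone points, the cone points having order at least $3$. Its orbifold Euler characteristic is negative, so there is no such annulus.

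\smallskip
Now let $F\subset Z$ be a bad torus meeting $S$ minimally. No curve of intersection is a meridian. So if $F$ meets $S$, it is cut into essential annuli, and the two statements above contradict each other. Hence $F$ lies in $Z'$. Make it meet the twice-punctured disk between the two summands minimally. The curves of intersection are parallel to $c$, so there are none. Thus $F$ lies in some $Z_m$, a contradiction.

Finally take $Z=S^3$, and suppose that the exterior of $L$ is Seifert fibered. The incompressible four-punctured sphere given by $S$ is then horizontal. It separates, so each side is a twisted $I$-bundle. The zero section, capped off by meridian disks, is a closed non-orientable surface in $S^3$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
By Proposition~\ref{prop:blocks} the block $S^3$ contains no bad sphere, so $L$ is non-split and prime. If $D$ has a tongue, the same proposition gives the last statement. If it has none, that statement follows from Proposition~\ref{prop:center}, because the group of a Seifert fibered link exterior in $S^3$ has non-trivial center.
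\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sep} the exterior of $L$ is irreducible and is not Seifert fibered. By Proposition~\ref{prop:blocks}, an incompressible torus in it has a c-disk which meets $L$ once. Since $L$ is prime, the torus is boundary parallel. Thurston's hyperbolization theorem \cite{Thu} now shows that $L$ is hyperbolic.
\end{proof}

\begin{remark}\label{rem:genus}
The hypothesis $\chi(F)=0$ in Section~5 cannot be dropped. Take a raccoon diagram with a single patch and no ring, whose projection is invariant under a quarter turn about the center. For example, surround four hexagonal inner regions by several layers of quadrilaterals, and double the resulting disk.

The two smoothings of the center are alternating diagrams with equivalent projections. The determinant of $L$ is the difference of their determinants, so it is zero. Hence $G$ acts on the line without a global fixed point, with meridians acting as reflections. Each peripheral subgroup fixes a point. So there is a closed essential surface dual to the action, and its fundamental group acts trivially. This surface contains no meridian. Thus the assertion of \cite[Theorem 1.2]{RT} about closed surfaces fails for these links in higher genus.
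\end{remark}

\end{document}
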